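\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand\Om{\Omega}
\newcommand\lb{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb R}
\newcommand\A{\mathcal A}
\newcommand\D{\mathcal D}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Growth of the constants in spectral stability]{Growth of the constants in the stability of the Dirichlet spectrum near the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Om\subset\R^n$ be open, with the volume of the unit ball $B$. Bucur, Lamboley, Nahon and Prunier bounded $|\lb_k(\Om)-\lb_k(B)|$ by the square root of the Saint-Venant deficit, and its signed sum over a multiple eigenvalue by the deficit itself. We study the question:
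\begin{center}\textit{How fast must the constants in these bounds grow with $k$?}\end{center}
In the square root bound we lower the power of $k$ from $2+\frac4n$ to $\frac12+\frac1n$, up to a logarithm. This power is optimal in the plane. In the linear bound we lower it from $6+\frac{10}n$ to $2$ in the plane, up to a logarithm, and to $1+\frac8{3n}$ for $n\ge3$. For $n\geq3$ we find, within one logarithm, the best constant in the underlying inequality for Riesz means at the middle of every spectral gap. In all dimensions we obtain the optimal powers for the quadratic mean of the eigenvalue variations and for the heat trace.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the problem}
Let $n\ge2$, let $B=B_1$ be the unit ball of $\R^n$, and let $\A$ be the class of open sets of measure $\omega_n=|B|$. We write $\lb_k(\Om)$ for the Dirichlet eigenvalues, $w_\Om\in H^1_0(\Om)$ for the solution of $-\Delta w_\Om=1$, and $T(\Om)=\int w_\Om$. By the Saint-Venant inequality,
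\[\D=\D(\Om):=T(\Om)^{-1}-T(B)^{-1}\ge0\qquad\text{for }\Om\in\A.\]
The Kohler-Jobin inequality gives $\D\le C_n(\lb_1(\Om)-\lb_1(B))$ when $\lb_1(\Om)\le2\lb_1(B)$. Estimates in terms of $\D$ thus yield estimates in terms of the Faber-Krahn deficit.

Bertrand and Colbois \cite{BC}, and later Mazzoleni and Pratelli \cite{MP}, controlled $\lb_k(\Om)-\lb_k(B)$ by small powers of the deficit. The sharp powers are due to Bucur, Lamboley, Nahon and Prunier \cite[Theorems 1.1--1.3]{BLNP}:
\begin{align}
|\lb_k(\Om)-\lb_k(B)|&\le C_nk^{2+\frac4n}\lb_1(\Om)^{\frac12}\D^{\frac12},\label{old1}\\
\Big|\sum_{i=k}^l\big(\lb_i(\Om)-\lb_i(B)\big)\Big|&\le C_n\frac{k^{6+\frac{10}n}}{g_n(k)}\,\D.\label{old2}
\end{align}
In \eqref{old2}, $\{k,\dots,l\}$ is a \emph{cluster}, that is, the full set of indices of one eigenvalue of $B$, and $g_n(k)$ is the minimum of $1$ and the distance from that eigenvalue to the other ones. For $k=l$ they obtain the power $4+\frac8n$. They suspect that $2+\frac4n$ is not optimal in \eqref{old1}, and observe that the optimal power is at least $\frac1n$.

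Since then, Allen, Kriventsov and Neumayer \cite{AKN} have proved stability of resolvents and eigenfunctions. Guerra, Machado and Ramos \cite{GMR} have made the constant in the quantitative Faber-Krahn inequality of \cite{BDV} computable, and Kalaj \cite{Ka} has applied \cite{BLNP} to regularized traces. See also \cite{Ba} on eigenvalue sums near the ball. To our knowledge the powers of $k$ in \eqref{old1} and \eqref{old2} have not been improved.

\smallskip\noindent{\bf Heuristics about the power of $k$.} A linear deformation of size $\eps$ has $\D\simeq\eps^2$ and moves $\lb_k$ by $O(\eps k^{2/n})$. One may therefore hope for $|\lb_k(\Om)/\lb_k(B)-1|\le C_n\D^{1/2}$ near the ball, uniformly in $k$. We show that this holds up to a logarithm in the plane and in quadratic mean in every dimension, but fails for every $n\ge3$.

\smallskip\noindent{\bf Strategy.} The proof of \eqref{old2} in \cite{BLNP} goes through a vectorial free boundary problem. We argue directly from the quantitative Saint-Venant inequality of \cite{BDV}. A Lipschitz truncation of the torsion function, in the spirit of \cite{AF}, shows that $\Om$ is a Lipschitz graph over the sphere up to an error \emph{linear} in $\D$. Transplanting the eigenfunctions of $B$ then bounds the eigenvalues of $\Om$ from above by those of a matrix. (For transplantation of eigenvalue sums on starlike domains, see \cite{LS}.) Luttinger's heat trace inequality \cite{Lu} shows that these upper bounds are almost attained. The matrix is estimated with a device from \cite{FLLS} and a counting lemma for Bessel zeros.

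\subsection{Main results}
\begin{theorem}\label{th:sqrt}
For $\Om\in\A$ and $k\ge1$, with $L=\log(2+\min\{k,\D^{-1}\})$,
\[|\lb_k(\Om)-\lb_k(B)|\le C_n\,k^{\frac12+\frac1n}L^{\frac12}\,\lb_1(\Om)^{\frac12}\D^{\frac12}.\]
\end{theorem}
In the plane this gives $\sup_k|\lb_k(\Om)/\lb_k(B)-1|\le C\sqrt{\D\log(1/\D)}$ for small $\D$. By Proposition \ref{pr:sharp} the power of $k$ cannot be less than $\max\{\frac12,\frac2n\}$, so it is optimal for $n=2$.

\begin{theorem}\label{th:lin}
For $\Om\in\A$ and every cluster $\{k,\dots,l\}$, including $k=l$,
\[\Big|\sum_{i=k}^l\big(\lb_i(\Om)-\lb_i(B)\big)\Big|\le C_n\D\times\begin{cases}k^2\big(\log k+g_2(k)^{-1}\big)&\text{if }n=2,\\ k^{1+\frac8{3n}}g_n(k)^{-1}&\text{if }n\ge3.\end{cases}\]
\end{theorem}
For every simple eigenvalue of the disk the best constant is at least $ck^2$. Theorem \ref{th:lin} comes from an estimate on the Riesz means $R_\Om(z)=\sum_i(z-\lb_i(\Om))_+$. Their stability is governed by the maximal density of eigenvalues of the ball,
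\[M(z)=\sup_{0<W\le z}\frac{\#\{i:|\lb_i(B)-z|\le W\}}{W}.\]

\begin{theorem}\label{th:riesz}
Let $z>\lb_1(B)$ not be an eigenvalue of $B$, and let $K(z)$ be the least constant such that $|R_\Om(z)-R_B(z)|\le K(z)\D(\Om)$ on $\A$. Then
\[K(z)\le C_nz^2M(z)\log z.\]
If $n\ge3$ and $z$ is the midpoint of two consecutive distinct eigenvalues, then $K(z)\ge c_nz^2M(z)$.
\end{theorem}

The last result involves no gap and no logarithm. Let $Z_\Om(t)=\sum_ie^{-t\lb_i(\Om)}$.

\begin{theorem}\label{th:unif}
For $\Om\in\A$, $k\ge1$ and $t>0$,
\begin{align}
\sum_{i\le k}\big(\lb_i(\Om)-\lb_i(B)\big)&\le C_nk^{1+\frac2n}\D,\label{u1}\\
\frac1k\sum_{i\le k}\big|\lb_i(\Om)-\lb_i(B)\big|^2&\le C_nk^{\frac4n}\lb_1(\Om)\D,\label{u2}\\
0\le Z_B(t)-Z_\Om(t)&\le C_nt^{-\frac n2}\D.\label{u3}
\end{align}
The powers of $k$, and the power of $t$ as $t\to0$, are optimal in every dimension.
\end{theorem}
The heat trace bound in \cite[Section 6]{BLNP} has $t^{-(4n+3)}$ in place of $t^{-n/2}$.

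We do not determine the optimal powers in Theorems \ref{th:sqrt} and \ref{th:lin} for $n\ge3$, nor whether the logarithms are needed. Section \ref{s:sharp} shows that the first question is tied to the size of the gaps between Bessel zeros.

\subsection{Outline of the paper}
Section \ref{s:prel} collects known estimates and proves the counting lemma. Section \ref{s:red} carries out the reduction to a matrix. Sections \ref{s:sqrt} and \ref{s:lin} contain the square root bound and the linear bounds. Theorem \ref{th:unif} and all the statements on optimality are completed in Section \ref{s:disc}.

\section{Some preliminary estimates}\label{s:prel}
The symbols $\lesssim$, $\simeq$ and $O(\cdot)$ hide constants depending only on $n$. We set
\[\lb_i=\lb_i(B),\quad\mu_i=\lb_i(\Om),\quad\delta=T(B)-T(\Om),\quad v(x)=\frac{1-|x|^2}{2n}\quad(x\in\R^n).\]
Let $N_\Om(z)=\#\{i:\mu_i<z\}$ and $F=R_\Om-R_B$, so that $F'=N_\Om-N_B$. For a symmetric matrix $H$, we define $N_H$ and $R_H$ in the same way. Its trace norm is $\|H\|_1$ and its Hilbert-Schmidt norm is $\|H\|_2$.

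\smallskip\noindent{\bf General domains.} For $\Om\in\A$ one has $w_\Om\le\frac1{2n}$ and
\begin{equation}\label{growth}
k^{2/n}\lesssim\mu_k\lesssim k^{2/n}\mu_1,\qquad\mu_1T(\Om)\le\omega_n;
\end{equation}
see \cite[Section 2]{BLNP}. The Faber-Krahn inequality gives $F=0$ on $(0,\lb_1]$. Luttinger's inequality \cite{Lu} states that $Z_\Om(t)\le Z_B(t)$ for all $t>0$. We also use the Main Theorem, Lemma 4.2 and Theorem 4.3 of \cite{BDV}, in the following form.

\begin{theorem}\label{th:BDV}
If $\Om\in\A$, then $\inf_y|\Om\Delta(B+y)|^2\lesssim T(B)-T(\Om)$. If moreover $\Om\subset B_R$ has barycenter $b$ and $|\Om\Delta B|\le\eps(n,R)$, then
\[\int_{\Om\Delta(B+b)}\big|1-|x-b|\big|\,dx\le C(n,R)\big(T(B)-T(\Om)\big).\]
\end{theorem}

Fix a small $\delta_0=\delta_0(n)>0$. If $\delta\ge\delta_0$, then $1\lesssim\mu_1\lesssim\D$. All our upper bounds then follow from \eqref{growth}, because $l\lesssim k$ for a cluster and $M(z)\gtrsim z^{n/2-1}$ (take $W=z$). If $\delta=0$, then $\Om$ is a ball up to zero capacity. \emph{In proving the upper bounds we therefore assume $0<\delta\le\delta_0$.} Then $\D\simeq\delta$ and $\mu_k\simeq k^{2/n}$.

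\smallskip\noindent{\bf Eigenvalues of the ball.} The distinct eigenvalues of $B$ are the numbers $j_{\nu,p}^2$, where $\nu=\ell+\frac n2-1$, $\ell\ge0$, and $j_{\nu,p}>\nu$ is the $p$-th positive zero of $J_\nu$. Consecutive zeros of $J_\nu$ are more than $2$ apart, and they interlace with those of $J_{\nu+1}$; see \cite[Chapter 15]{Wa}. The multiplicity of $j_{\nu,p}^2$ is the dimension $m_\ell\lesssim(1+\ell)^{n-2}$ of the spherical harmonics of degree $\ell$.

We choose a real orthonormal eigenbasis $(u_i)$ with separated variables. By Rellich's identity, $\partial_ru_i=\sqrt{2\lb_i}\,Y_i$ on $\partial B$, where $Y_i$ is an $L^2$-normalized spherical harmonic. The sum of the $Y_i^2$ over a cluster is constant.

We use Weyl's law with sharp remainder \cite{Se},
\begin{equation}\label{weyl}
N_B(z)=c_nz^{n/2}+O(z^{(n-1)/2}),
\end{equation}
and the bounds for unit spectral bands \cite{So,Xu}: for $a\ge1$,
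\begin{equation}\label{band}
\sum_{a\le\sqrt{\lb_i}\le a+1}\Big(|\nabla u_i|^2+a^2u_i^2+\frac{u_i^2}{v^2}\Big)\lesssim a^{n+1}\quad\text{in }B.
\end{equation}
The bound on the third term follows from the bound on the first by integrating along radii.

\begin{lemma}\label{le:count}
Let $z=\kappa^2\ge\lb_1$, $d_\ell=\min_p|j_{\nu,p}^2-z|$ and $1\le W\le\kappa$. For every $m\ge1$,
\[\#\{\ell:d_\ell\le W,\ d_{\ell+m}\le W\}\lesssim mW,\qquad\#\{\ell:d_\ell\le W\}\lesssim\kappa^{2/3}W^{1/3}.\]
\end{lemma}
\begin{proof}
Put $\eps=W/\kappa$. If $d_\ell\le W$, then $J_\nu$ has a zero within $\eps$ of $\kappa$, and $\nu\le\kappa+1$. There are $O(\kappa)$ such $\ell$, so we may assume that $\eps$ is small. Bessel's equation has bounded coefficients on $[\kappa-1,\kappa+1]$, whence $|J_\nu(\kappa)|\lesssim\eps|J_\nu'(\kappa)|$ and $J_\nu'(\kappa)\neq0$. Since $J_{\nu\pm1}(\kappa)=\frac\nu\kappa J_\nu(\kappa)\mp J_\nu'(\kappa)$, we get
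\[|J_\nu(\kappa)|\lesssim\eps|J_{\nu\pm1}(\kappa)|,\qquad J_{\nu\pm1}(\kappa)\ne0.\]
Suppose that also $d_{\ell+m}\le W$. The last display excludes $m=1$. For $m\ge2$ put $y_j=J_{\nu+j}(\kappa)$ and $y=(y_1,\dots,y_{m-1})\neq0$. Then $|y_0|+|y_m|\lesssim\eps|y|$ and
\[y_{j-1}+y_{j+1}-\frac{2j}\kappa y_j=\frac{2\nu}\kappa y_j.\]
So $2\nu/\kappa$ lies within $O(\eps)$ of an eigenvalue of a symmetric matrix of order $m-1$ which does not depend on $\nu$. This leaves $O(mW)$ values of $\ell$.

In the set $\{\ell:d_\ell\le W\}$, at most $O(m^2W)$ elements are thus followed by another one within distance $m$. The remaining elements number $O(1+\kappa/m)$. Take $m=\lceil(\kappa/W)^{1/3}\rceil$.
\end{proof}

\section{Reduction to a matrix problem}\label{s:red}

\subsection{Approximation by a nearly spherical set}
\begin{proposition}\label{pr:approx}
After a translation of $\Om$, there are a smooth bounded open set $U\subset\Om$, with torsion function $w$, and a bi-Lipschitz map $\Phi=\mathrm{Id}+\xi$ from $B$ onto a set $\Om_h=\{r\theta:\theta\in\partial B,\ 0\le r<1+h(\theta)\}$, such that $\xi=hx$ on $\partial B$, $\|\xi\|_{W^{1,\infty}}\le\frac1{4n}$ and
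\[|\Om\setminus U|+|U\Delta\Om_h|+\int_U|\nabla(w-v)|^2+\|\xi\|_{H^1(B)}^2\lesssim\delta.\]
\end{proposition}
It follows that $\|h\|_{H^{1/2}(\partial B)}^2\lesssim\delta$ and $\int_{\partial B}h=\int_B\dv\xi=|\Om_h|-|B|+O(\delta)=O(\delta)$.

\begin{proof}
\textbf{Step 1. A bounded subset.} This cut-off argument follows \cite[Section 5]{BDV}. Put $\beta(r)=|\Om\setminus B_r|$. By Theorem \ref{th:BDV} we may assume $\beta(1)\lesssim\delta^{1/2}$. Since $\Delta w_\Om\ge-1$ in $\R^n$, averaging over balls of radius $\rho\le1$ gives $w_\Om\lesssim\rho^2+\beta(r)\rho^{-n}$ outside $B_{r+1}$. Thus $w_\Om\lesssim\beta(r)^{2/(n+2)}$ there.

Let $\varphi=\min\{1,(r+2-|x|)_+\}$. Testing $T(\Om\cap B_{r+2})$ with $\varphi w_\Om$ gives
\[T(\Om)-T(\Om\cap B_{r+2})\le\int(1-\varphi)^2w_\Om+\int|\nabla\varphi|^2w_\Om^2\lesssim\beta(r)^{1+\frac2{n+2}}.\]
By the Saint-Venant inequality, $T(\Om\cap B_{r+2})\le T(B)(1-\beta(r+2)/\omega_n)$. Hence $\beta(r+2)\lesssim\delta+\beta(r)^{1+\frac2{n+2}}$. After finitely many iterations we find $R=R(n)$ with $\beta(R)+T(B)-T(\Om\cap B_R)\lesssim\delta$. By exhaustion there is a smooth $U\subset\Om\cap B_R$ with $|\Om\setminus U|+T(B)-T(U)\lesssim\delta$.

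We apply Theorem \ref{th:BDV} to the dilate of $U$ of measure $\omega_n$; the dilation factor is $1+O(\delta)$. After a translation,
\begin{equation}\label{alpha}
\int_{U\Delta B}\big|1-|x|\big|\lesssim\delta.
\end{equation}

\textbf{Step 2. Energy estimate.} The function $w$, extended by zero, is Lipschitz. Put $e=w-v$ and $\gamma=|\nabla e|1_U$. (The function $e$ is classical in the study of Serrin's problem, see \cite{MaPo}.) We have $\int\nabla w\cdot\nabla v=\int|\nabla w|^2=T(U)$ and $T(B)=n^{-2}\int_B|x|^2$. So, by \eqref{alpha},
\[\int\gamma^2=T(B)-T(U)+\frac1{n^2}\Big(\int_U|x|^2-\int_B|x|^2\Big)\lesssim\delta.\]
On each ray,
\[(w-v_+)(r\theta)=\int_r^\infty\Big[(1_U-1_B)\frac sn-1_U\partial_se\Big](s\theta)\,ds.\]
Every measurable $I\subset\R$ satisfies $|I|^2\le4\int_I|1-s|\,ds$. With \eqref{alpha} this gives $\int_{|x|>1/4}(w-v_+)^2\lesssim\delta$. Since $v^2\lesssim|1-|x||$ on $U$, we obtain $\int_{U\setminus B_{1/4}}e^2\lesssim\delta$.

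\textbf{Step 3. Lipschitz truncation.} Fix a small $\eps=\eps(n)$. For a unit vector $\sigma$ let $\gamma^*_\sigma(x)=\sup_{s>0}\frac1s\int_0^s\gamma(x+s'\sigma)\,ds'$, and define
\[E=\Big\{x\in U\setminus B_{1/4}:\ |e(x)|\le\eps^2,\ \int_{\partial B}\gamma_\sigma^*(x)^2d\sigma\le\eps^3\Big\}.\]
The one-dimensional maximal inequality and Step 2 give $|U\setminus(B_{1/4}\cup E)|\lesssim\delta$.

We claim that $e|_E$ is $24\eps$-Lipschitz. Let $x,y\in E$ and $d=|x-y|$. The case $d>\eps$ is clear, so let $d\le\eps$. At each of $x$ and $y$, the directions with $\gamma^*_\sigma>\eps$ have measure at most $\eps$. Hence the ball of radius $d$ centered at $x-10d\,x/|x|$ contains a point $p$ which is seen from both $x$ and $y$ in directions with $\gamma_\sigma^*\le\eps$. The segments $[x,p]$ and $[y,p]$ have length at most $12d$, and $\sigma\cdot\nabla v\ge\frac1{8n}$ along them.

As long as the first segment stays in $U$, we have $w(x+s\sigma)\ge w(x)+(\frac1{8n}-\eps)s>0$. So it never leaves $U$, and $|e(p)-e(x)|\le12\eps d$. The same holds for $y$, which proves the claim.

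Extend $e|_E$ to a $24\eps$-Lipschitz function on $\R^n$ bounded by $\eps^2$. Multiply it by a fixed cut-off equal to $0$ in $B_{1/4}$ and to $1$ outside $B_{1/2}$, and call the result $f$. Set
\[\Psi(x)=\big(1-2nf(x)/|x|^2\big)^{1/2}x.\]
Then $v\circ\Psi=v+f$ and $|\Psi-\mathrm{Id}|+|D\Psi-I|\lesssim|f|+|\nabla f|\lesssim\eps$. So $\Psi$ is a bi-Lipschitz bijection of $\R^n$ which preserves rays. We take $\Phi=\Psi^{-1}|_B$, so that $\Om_h=\{v+f>0\}$ lies between $B_{3/4}$ and $B_{5/4}$.

\textbf{Step 4. Size of the error.} Put $w_0=(v+f)_+$. On $E\setminus B_{1/2}$ we have $w_0=w>0$, so $|U\setminus\Om_h|\lesssim\delta$. By \eqref{alpha}, $|B_{3/4}\setminus U|\lesssim\delta$, and hence $|B_{3/4}\setminus(B_{1/4}\cup E)|\lesssim\delta$.

Outside $B_{1/2}$ we have $\nabla w_0=\nabla w$ a.e.\ on $E$, and $-\partial_rw_0\ge\frac1{4n}$ a.e.\ on $\Om_h$. Integrating $\partial_r(w-w_0)$ along a ray gives, for a.e.\ $\theta$ and $\frac12<r<\frac34$,
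\[\tfrac1{4n}\big|\{s>r:s\theta\in\Om_h\setminus E\}\big|\le|w_0-w|(r\theta)+\int_r^\infty\big(1_{U\setminus E}|\nabla w|\big)(s\theta)\,ds.\]
Now integrate in $(r,\theta)$, using $|w_0-w|\lesssim1_{\R^n\setminus E}$ and $|\nabla w|\lesssim1+\gamma^2$. We get $|\Om_h\setminus(B_{1/4}\cup E)|\lesssim\delta$. Therefore $|\Om_h\setminus U|\lesssim\delta$, and
\[\|\xi\|_{H^1(B)}^2\lesssim\int_{\Om_h}(f^2+|\nabla f|^2)\lesssim\delta+\int_E(e^2+\gamma^2)\lesssim\delta.\qedhere\]
\end{proof}

\subsection{Transplantation of the eigenfunctions}
Let $\bar h=O(\delta)$ be the mean of $h$, and put $h_0=h-\bar h$, $\xi_0=\xi-\bar hx$. Given $\Lambda\ge\lb_1$, let $X=\operatorname{span}\{u_i:\lb_i\le\Lambda\}$. We identify quadratic forms on $X$ with matrices in the basis $(u_i)$. Define $H_0=\operatorname{diag}(\lb_i)$ and
\begin{equation}\label{V}
V_{ij}=-2\sqrt{\lb_i\lb_j}\int_{\partial B}h_0Y_iY_j+\frac{\lb_j-\lb_i}2(a_{ij}-a_{ji}),\qquad a_{ij}=\int_Bu_i\,\xi_0\cdot\nabla u_j.
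\end{equation}
Since $h_0$ has mean zero, \emph{the trace of $V$ over each cluster vanishes}.

\begin{proposition}\label{pr:matrix}
There is a matrix $H\ge0$ such that
\[\|H-H_0-V\|_1\lesssim\delta\Lambda^{1+\frac n2},\qquad N_H\le N_\Om\ \text{ on }[0,\Lambda].\]
Moreover, if the numbers $\sqrt{\lb_i}$, $i\in I$, lie in an interval of length $2$, then
\begin{equation}\label{HS}
\sum_{i\in I}\sum_jV_{ij}^2\lesssim\delta\Lambda^{\frac{n+3}2},\qquad\sum_{i\in I}\sum_ja_{ji}^2\lesssim\delta\Lambda^{\frac{n+1}2}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\eta=(v-w\circ\Phi)_+\in H^1_0(B)$. Proposition \ref{pr:approx} gives $\int_{\Om_h}|\nabla(w-v)|^2\lesssim\delta$ and $\int_B|\nabla(v\circ\Phi-v)|^2\lesssim\delta$. By Hardy's inequality,
\[\int_B\big(|\nabla\eta|^2+\eta^2/v^2\big)\lesssim\delta.\]
Put $\chi=\min\{1,2(w\circ\Phi)/v\}$. Where $\chi<1$ we have $\eta>v/2$ and $\chi=2-2\eta/v$. Consequently
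\[\rho:=\delta+|D\xi|^2+1_{\{\chi<1\}}+v^2|\nabla\chi|^2\quad\text{satisfies}\quad\int_B\rho\lesssim\delta.\]
For $u\in X$ let $\phi_u=(\chi u)\circ\Phi^{-1}$, extended by zero. This function is Lipschitz and vanishes outside $U$, so it belongs to $H^1_0(\Om)$. Define
\[G(u)=\int_Bu^2\det D\Phi,\qquad S(u)=\int|\nabla\phi_u|^2+\Lambda\int_B(1-\chi^2)u^2\det D\Phi.\]
Then $\frac12\le G\le2$, and we set $H=G^{-1/2}SG^{-1/2}$. If $z\le\Lambda$ and $S(u)<zG(u)$, then $\int|\nabla\phi_u|^2<z\int\phi_u^2$. The min-max principle gives $N_H(z)\le N_\Om(z)$.

Changing variables and expanding in $D\xi$, we get $G=I+G_1+G_2$ and $S=H_0+S_1+S_2$, where
\begin{gather*}
G_1(u)=\int_Bu^2\dv\xi_0,\qquad S_1(u)=\int_B\big(|\nabla u|^2\dv\xi_0-2\nabla u\cdot D\xi_0\nabla u\big),\\
\Lambda|G_2(u)|+|S_2(u)|\lesssim\int_B\rho\,\big(|\nabla u|^2+\Lambda u^2+u^2/v^2\big).
\end{gather*}
If a form is bounded in absolute value by a nonnegative form, its trace norm is at most the trace of the latter. So \eqref{band} gives $\Lambda\|G_2\|_1+\|S_2\|_1\lesssim\delta\Lambda^{1+n/2}$. Also, by \eqref{band},
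\begin{equation}\label{HS2}
\sum_{i\in I}\big(|S_1u_i|^2+\Lambda^2|G_1u_i|^2\big)\lesssim\sum_{i\in I}\int_B|D\xi_0|^2\big(\Lambda|\nabla u_i|^2+\Lambda^2u_i^2\big)\lesssim\delta\Lambda^{\frac{n+3}2}.
\end{equation}
Summing over $O(\sqrt\Lambda)$ bands gives $\|S_1\|_2^2\lesssim\delta\Lambda^{2+n/2}$. In the same way $\|G-I\|_2^2\lesssim\delta\Lambda^{n/2}$.

Write $G^{-1/2}=I+\Theta$. Functional calculus shows that $\Theta$ has operator norm at most $1$ and that $\|\Theta\|_2^2+\|\Theta+\frac12G_1\|_1\lesssim\delta\Lambda^{n/2}$. Expanding $(I+\Theta)S(I+\Theta)$ and using $\|PQ\|_1\le\|P\|_2\|Q\|_2$, we find
\[\|H-H_0-\tilde V\|_1\lesssim\delta\Lambda^{1+n/2},\qquad\tilde V:=S_1-\tfrac12(G_1H_0+H_0G_1).\]
Apply the divergence theorem to $\xi_0(\nabla u_i\cdot\nabla u_j)-(\xi_0\cdot\nabla u_i)\nabla u_j-(\xi_0\cdot\nabla u_j)\nabla u_i$ and to $\xi_0u_iu_j$. This gives
\begin{equation}\label{rellich}
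(S_1)_{ij}=-\int_{\partial B}h_0\,\partial_ru_i\,\partial_ru_j-\lb_ia_{ij}-\lb_ja_{ji},\qquad(G_1)_{ij}=-a_{ij}-a_{ji}.
\end{equation}
Hence $\tilde V=V$. The first bound in \eqref{HS} follows from \eqref{HS2}. The second follows from $\sum_ja_{ji}^2\le\int|\xi_0|^2|\nabla u_i|^2$ and \eqref{band}.
\end{proof}

\subsection{Comparison of the Riesz means}
\begin{lemma}\label{le:riesz}
For $z\ge\lb_1$, with $V$ corresponding to $\Lambda=2z$,
\[-C_n\delta z^{1+\frac n2}\le F(z)\le R_{H_0+V}(z)-R_B(z)+C_n\delta z^{1+\frac n2}.\]
\end{lemma}
\begin{proof}
For a matrix $Q$ we have $R_Q(y)=\max_P\Tr P(y-Q)$, the maximum being over orthogonal projections. So $R_Q(y)$ is $1$-Lipschitz in $Q$ for the trace norm. Taking for $P$ a spectral projection of $H_0$, we also get $R_{H_0+V}\ge R_B$ on $[0,2z]$. By Proposition \ref{pr:matrix},
\begin{equation}\label{chain}
R_\Om\ge R_H\ge R_B-C_n\delta z^{1+n/2}\quad\text{on }[0,2z].
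\end{equation}
This proves the lower bound, for every $z$. Luttinger's inequality says that
\[\int_0^\infty e^{-ty}F(y)\,dy=t^{-2}\big(Z_\Om(t)-Z_B(t)\big)\le0.\]
Hence $\int e^{-ty}F_+\le\int e^{-ty}F_-\lesssim\delta t^{-2-n/2}$. Taking $t=1/z$ gives $\int_z^{2z}F_+\lesssim\delta z^{2+n/2}$.

Since $N_H\le N_\Om$, the function $R_\Om-R_H$ is nondecreasing on $[0,2z]$. By \eqref{chain},
\[(R_\Om-R_H)(z)\le\frac1z\int_z^{2z}\big(F+C_n\delta z^{1+n/2}\big)\lesssim\delta z^{1+n/2}.\]
It remains to replace $R_H(z)$ by $R_{H_0+V}(z)$, which costs $O(\delta z^{1+n/2})$.
\end{proof}

\begin{proposition}\label{pr:F}
Let $z=\kappa^2\ge\lb_1$, $b_i=\lb_i-z$ and $I=\{i:|b_i|\le\kappa\}$. For every $s\ge\kappa$,
\begin{equation}\label{F1}
|F(z)|\lesssim s^2\kappa^{n-2}+\delta\kappa^{n+2}\log(2+z/s).
\end{equation}
If $z$ is not an eigenvalue of $B$, then
\begin{equation}\label{F2}
|F(z)|\lesssim\delta\kappa^{n+2}\log z+z^2\sum_{i,j\in I}\frac{\big(\int_{\partial B}h_0Y_iY_j\big)^2}{|b_i|+|b_j|}.
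\end{equation}
\end{proposition}
\begin{proof}
Take $\Lambda=2z$. Let $P$ and $P'$ be the negative spectral projections of $H_0-z$ and $H_0+V-z$, and put $Q=P'-P$. As in \cite{FLLS}, we use the identity $b_iQ_{ii}=|b_i|(Q^2)_{ii}$, which holds because $P$ is diagonal and $P,P'$ are projections. Let $s\ge0$ be such that all $\tilde b_i:=\max\{|b_i|,s\}$ are positive. Since $\Tr PV=0$ and $(Q^2)_{ii}\le1$,
\begin{align}
R_{H_0+V}(z)-R_B(z)&=-\sum_i|b_i|(Q^2)_{ii}-\Tr VQ\notag\\
&\le s\,\#\{i:|b_i|<s\}-\sum_{i,j}\Big(\frac{\tilde b_i+\tilde b_j}2Q_{ij}^2+V_{ij}Q_{ij}\Big)\notag\\
&\le s\,\#\{i:|b_i|<s\}+\frac12\sum_{i,j}\frac{V_{ij}^2}{\tilde b_i+\tilde b_j}.\label{second}
\end{align}
If $q\le|\sqrt{\lb_i}-\kappa|<q+1$, then $|b_i|\ge q\kappa$. So for $s\ge\kappa$, \eqref{HS} gives
\begin{equation}\label{far}
\sum_{i,j}\frac{V_{ij}^2}{\max\{|b_i|,s\}}\lesssim\delta\kappa^{n+3}\sum_{0\le q\le\kappa}\frac1{\max\{q\kappa,s\}}\lesssim\delta\kappa^{n+2}\log(2+z/s).
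\end{equation}
For such $s$, the cardinality in \eqref{second} is $O(s\kappa^{n-2})$ by \eqref{weyl}. Lemma \ref{le:riesz} now yields \eqref{F1}.

For \eqref{F2} we take $s=0$ in \eqref{second}. The pairs with $i\notin I$ or $j\notin I$ are controlled by \eqref{far} with $s=\kappa$. For $i,j\in I$ we use \eqref{V}. There $(\lb_i-\lb_j)^2\le2\kappa(|b_i|+|b_j|)$, so by \eqref{HS} the terms containing $a_{ij}$ or $a_{ji}$ contribute $O(\delta\kappa^{n+2})$.
\end{proof}

\section{Proof of Theorem \ref{th:sqrt}: the square root bound}\label{s:sqrt}
Let $\kappa=\sqrt{\lb_k}\simeq k^{1/n}$ and
\[t=A\,\kappa^{\frac{n-2}2}\sqrt{\delta L},\]
where $A=A(n)$ is large. The implicit constants below do not depend on $A$. It suffices to prove that $|\mu_k-\lb_k|\lesssim\kappa^2t$.

\smallskip\noindent\textbf{Step 1. The case $\kappa t\ge1$.} By \eqref{F1} with $s=2\kappa+\kappa^2\sqrt\delta$,
\[|F|\lesssim\kappa^{n-2}(\kappa^2+\kappa^4\delta L)\quad\text{on }[\lb_k/2,3\lb_k/2].\]
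Let $W=\min\{|\mu_k-\lb_k|,\lb_k/2\}\simeq|\mu_k-\lb_k|$. Suppose that $\mu_k>\lb_k$. On $(\lb_k+W/2,\lb_k+W)$ we have $N_\Om<k$, while $N_B\ge k+cW\kappa^{n-2}-C\kappa^{n-1}$ by \eqref{weyl}. So either $W\lesssim\kappa$, or $F$ decreases by at least $c'W^2\kappa^{n-2}$ on this interval. The case $\mu_k<\lb_k$ is symmetric. Hence $W\lesssim\kappa+\kappa^2\sqrt{\delta L}\lesssim\kappa^2t$.

\smallskip\noindent\textbf{Step 2. Trapping between two balls.} From now on $\kappa t<1$. Then $t<\frac12$ and $k\delta\lesssim1$, so $L\gtrsim\log(2\kappa)$. Write $h=h'+h''$, where $h'$ collects the spherical harmonics of degree at most $\kappa$. Since $\|h\|^2_{H^{1/2}}\lesssim\delta$,
\[\|h'\|_\infty^2\lesssim\delta\sum_{\ell\le\kappa}\frac{m_\ell}{1+\ell}\lesssim\delta\kappa^{n-2}L,\qquad\|h''\|_{L^2}^2\lesssim\frac\delta\kappa.\]
For large $A$ we get $|h'|\le t/2$, and so $(|h|-t)_+\le|h''|^2/t$. By Proposition \ref{pr:approx},
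\begin{equation}\label{tau}
\tau:=\delta+|\Om\setminus B_{1+t}|+|B_{1-t}\setminus U|\lesssim\frac\delta{\kappa t}=\frac{t}{A^2\kappa^{n-1}L}.
\end{equation}

\smallskip\noindent\textbf{Step 3. Upper bound.} Let $B'=B_{1-t}$, with torsion function $v'$. Put $z=\lb_k(B')+\kappa^2t$ and $q(u)=\int(zu^2-|\nabla u|^2)$. Let $u\neq0$ be a combination of the first $k$ eigenfunctions of $B'$, so that $q(u)>0$. By the Cauchy-Schwarz inequality and \eqref{band}, rescaled to $B'$ and summed over bands,
\[|\nabla u|^2+zu^2+\frac{u^2}{v'^2}\lesssim q(u)\,\kappa^{n+1}\Big(\frac1{\kappa^2t}+\frac{\log(2\kappa)}\kappa\Big)\lesssim q(u)\frac{\kappa^{n-1}L}t\quad\text{in }B'.\]
Let $\eta=(v'-w)_+\in H^1_0(B')$. Since $\nabla v'=\nabla v$ in $B'$, Proposition \ref{pr:approx} and Hardy's inequality give $\int_{B'}(|\nabla\eta|^2+\eta^2/v'^2)\lesssim\tau$. By \eqref{tau}, the function $\psi=u\eta/v'$ therefore satisfies
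\[\int(|\nabla\psi|^2+z\psi^2)\lesssim A^{-2}q(u).\]
Moreover $\|(z+\Delta)u\|_{L^2(B')}^2\le zq(u)$. So for large $A$,
\[q(u-\psi)\ge q(u)-2\sqrt{zq(u)}\,\|\psi\|_{L^2}-\|\nabla\psi\|_{L^2}^2>0.\]
The function $u-\psi=u\min\{1,w/v'\}$ belongs to $H^1_0(\Om)$ and depends linearly on $u$. Hence $\mu_k\le z\le\lb_k+C_n\kappa^2t$.

\smallskip\noindent\textbf{Step 4. Lower bound.} Let $z=(1+2t)^{-2}\lb_k$, $\phi\in C_c^\infty(\Om)$ and $\mathcal E=\int_{|x|>1+t}|\nabla\phi|^2$. Outside $B_{1+t}$ the function $\phi$ is supported in a set of measure at most $\tau$. Integration along rays, the Sobolev inequality in the exterior of a ball, and H\"older's inequality give
\[\Big(\int_{\partial B_{1+t}}|\phi|\Big)^2\le\tau\mathcal E,\qquad z\int_{|x|>1+t}\phi^2\lesssim\kappa^2\tau^{2/n}\mathcal E\lesssim A^{-4/n}\mathcal E.\]
Let $\Pi$ be the projection, on each centered sphere, onto the harmonics of degree at most $2\kappa$. Its kernel is $O(\kappa^{n-1})$, so $\int_{\partial B_{1+t}}|\Pi\phi|^2\lesssim\kappa^{n-1}\tau\mathcal E$.

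Define $\tilde\phi=\Pi\phi$ in $B_{1+t}$, and extend it affinely in $r$ so that it vanishes at $r=1+2t$. Its Dirichlet energy in the added shell is at most
\[C_n(t^{-1}+\kappa^2t)\,\kappa^{n-1}\tau\mathcal E\lesssim A^{-2}\mathcal E.\]
In $B_{1+t}$, the function $\phi-\Pi\phi$ is orthogonal to $\Pi\phi$ both in $L^2$ and in energy. Its angular gradient alone makes its Rayleigh quotient at least $4\kappa^2(1+t)^{-2}\ge z$. So for large $A$,
\[\int(|\nabla\tilde\phi|^2-z\tilde\phi^2)\le\int(|\nabla\phi|^2-z\phi^2).\]
The map $\phi\mapsto\tilde\phi\in H^1_0(B_{1+2t})$ is linear. Hence $N_\Om(z)\le N_{B_{1+2t}}(z)<k$, which means $\mu_k\ge z\ge\lb_k-4\kappa^2t$. \qed

\section{Proof of Theorems \ref{th:lin} and \ref{th:riesz}: the linear bounds}\label{s:lin}
We keep the notation of Proposition \ref{pr:F}. For $i\in I$ we have $|\sqrt{\lb_i}-\kappa|\le1$, so each degree $\ell$ corresponds to at most one cluster in $I$. The family $(Y_j)_{j\in I}$ is therefore orthonormal, and
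\[\sum_{j\in I}\Big(\int h_0Y_iY_j\Big)^2\le\int h_0^2Y_i^2.\]
The average of the right-hand side over the cluster of $i$ is $O(\delta)$. So \eqref{F2} gives
\begin{equation}\label{F3}
|F(z)|\lesssim\delta z^2\Big(\kappa^{n-2}\log z+\sum_{i\in I}\frac1{|b_i|}\Big).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:riesz}]
The $r$-th smallest of the numbers $|b_i|$, $i\in I$, is at least $r/M(z)$. Since $\#I\lesssim\kappa^{n-1}$, the sum in \eqref{F3} is $O(M(z)\log z)$. We conclude using $M(z)\gtrsim\kappa^{n-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lin} and of \eqref{u1}]
Let $\Sigma_j=\sum_{i\le j}(\mu_i-\lb_i)$. Since
\[\sum_{i\le j}(\mu_j-\mu_i)=R_\Om(\mu_j),\qquad\sum_{i\le j}(\mu_j-\lb_i)\le R_B(\mu_j),\]
Lemma \ref{le:riesz} gives $\Sigma_j\le-F(\mu_j)\lesssim\delta j^{1+2/n}$. This is \eqref{u1}. Exchanging the roles of $\Om$ and $B$,
\begin{equation}\label{Sigma}
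\Sigma_j\ge-F(z)\qquad\text{whenever }\lb_j<z<\lb_{j+1}.
\end{equation}

Let $z>\lb_1$ be at distance $d\in(0,1]$ from the spectrum of $B$. We split $I$ into the range $|b_i|\le1$ and dyadic ranges $|b_i|\simeq W$. By Lemma \ref{le:count} and $m_\ell\lesssim\kappa^{n-2}$,
\[\sum_{i\in I}\frac1{|b_i|}\lesssim\kappa^{n-2}\Big(\frac{\kappa^{2/3}}d+\sum_{W=1,2,4,\dots}\frac{\kappa^{2/3}W^{1/3}}W\Big)\lesssim\frac{\kappa^{n-4/3}}d.\]
Thus \eqref{F3} gives
\begin{equation}\label{F4}
|F(z)|\lesssim\delta\,\kappa^{n+8/3}d^{-1}.
\end{equation}

For $n=2$ we return to \eqref{F2}. The double sum there is unchanged by a unitary change of basis within each cluster, so we may use the harmonics $e^{i\ell\theta}$, $\ell\in\mathbb Z$. Put $d_{-\ell}=d_\ell$. Since $\hat h_0(0)=0$, the double sum is a constant multiple of
\[\sum_{m\ne0}|\hat h(m)|^2\sum_{\ell\,:\,d_\ell,\,d_{\ell+m}\le\kappa}\frac1{d_\ell+d_{\ell+m}}.\]
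There are at most $|m|$ integers $\ell$ for which $\ell$ and $\ell+m$ have opposite signs. So by Lemma \ref{le:count}, $O(|m|W)$ integers $\ell$ satisfy $d_\ell,d_{\ell+m}\le W$, for $1\le W\le\kappa$. Splitting dyadically, the inner sum is $O(|m|(d^{-1}+\log\kappa))$. As $\sum|m||\hat h(m)|^2\lesssim\delta$, we obtain
\begin{equation}\label{F5}
|F(z)|\lesssim\delta z^2(\log z+d^{-1})\qquad(n=2).
\end{equation}

The sum in Theorem \ref{th:lin} equals $\Sigma_l-\Sigma_{k-1}$, with $\Sigma_0=0$. We bound $\Sigma_l$ and $\Sigma_{k-1}$ from above by \eqref{u1}. We bound them from below by \eqref{Sigma} and by \eqref{F4} or \eqref{F5}, at the points $z=\lb_k\pm\frac12g_n(k)$. There $d=\frac12g_n(k)$ and $\kappa\simeq k^{1/n}$, which gives the result.
\end{proof}

\section{Discussion and consequences}\label{s:disc}

\subsection{Quadratic mean and heat trace}
\begin{proof}[Proof of \eqref{u2} and \eqref{u3}]
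By convexity,
\[r_i:=e^{-t\mu_i}-e^{-t\lb_i}+te^{-t\lb_i}(\mu_i-\lb_i)\ge0.\]
The weights $e^{-t\lb_i}$ are nonincreasing. So summation by parts and \eqref{u1} give
\[\big(Z_B(t)-Z_\Om(t)\big)+\sum_ir_i=t\sum_ie^{-t\lb_i}(\mu_i-\lb_i)\lesssim\delta t\sum_ii^{2/n}e^{-t\lb_i}\lesssim\delta t^{-n/2}.\]
Both terms on the left are nonnegative, the first by Luttinger's inequality. This proves \eqref{u3}. For $t=k^{-2/n}$ and $i\le k$, the numbers $t\lb_i$ and $t\mu_i$ are bounded, so $r_i\gtrsim t^2(\mu_i-\lb_i)^2$. This proves \eqref{u2}.
\end{proof}

\subsection{About the sharpness of the results}\label{s:sharp}
Let $\Gamma_k$ be the least constant such that $|\mu_k-\lb_k|\le\Gamma_k\mu_1^{1/2}\D^{1/2}$ on $\A$.

\begin{proposition}\label{pr:sharp}
\begin{enumerate}
\item[(i)] The powers in Theorem \ref{th:unif} are optimal. Moreover $\Gamma_k\gtrsim k^{2/n}$ and $K(z)\gtrsim z^{1+n/2}$.
\item[(ii)] For $k\ge2$, $\Gamma_{k+1}\gtrsim k^{1/2}(\lb_{k+1}-\lb_k)$. In particular $\Gamma_k\gtrsim k^{1/2}$ for infinitely many $k$.
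\item[(iii)] If $n\ge3$, then $\Gamma_k\gtrsim k^{2/n}\sqrt{\log k}$ for infinitely many $k$.
\item[(iv)] If $n=2$ and $\lb_k$ is simple, then $\sup_\Om|\mu_k-\lb_k|/\D\gtrsim k^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) For $\frac12\le s<1$, let $\Om$ be the disjoint union of $B_s$ and many equal small balls. Then $\D\lesssim1-s$. If the balls are small enough, $\mu_i=s^{-2}\lb_i$ in any prescribed finite range of indices, and their contribution to $Z_\Om(t)$ is as small as we like. Taking $s=\frac12$ gives the claims on Theorem \ref{th:unif} and on $\Gamma_k$. Letting $s\to1$ gives $K(z)\gtrsim\sum_{\lb_i<z}\lb_i\gtrsim z^{1+n/2}$.

(ii) Let $\Om$ be the disjoint union of balls of radii $\rho=(\lb_1/\lb_k)^{1/2}$ and $s=(1-\rho^n)^{1/n}$. Then $\D\lesssim1/k$ and $\mu_{k+1}\le s^{-2}\lb_k\le\lb_k+Ck^{2/n-1}$. So
\[\lb_{k+1}-\lb_k\lesssim k^{-1/2}\Gamma_{k+1}+k^{2/n-1},\]
and the last term is absorbed thanks to (i). The ball has only $O(z)$ distinct eigenvalues below $z$, so infinitely many gaps are bounded below.

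(iii) Let $h$ be the function $-\log(\ell^{-1}+x_3^2)$ on $\partial B$ minus its mean; that mean is $O(1)$. The extension $-\log(\ell^{-1}+(1-|x|)^2+x_3^2)$ shows that $\|h\|_{H^{1/2}}^2\lesssim\log\ell$. The normalized harmonic $Y=c\operatorname{Re}(x_1+ix_2)^\ell$ has $\int x_3^2Y^2\lesssim1/\ell$. By Jensen's inequality, $\int hY^2\ge\log\ell-C$.

Rescale $\Om_{\eps h}$ to measure $\omega_n$ and let $\eps\to0$. The second variation of $T$ \cite[Section 3]{BDV} gives $\D\lesssim\eps^2\log\ell$. Let $k\simeq\ell^n$ be the first index of the cluster of $j_{\nu,1}^2$. Hadamard's formula gives $\lb_k-\mu_k\ge2\eps\lb_k\int hY^2-o(\eps)$, and the claim follows.

(iv) Rescale $\{r<1+\eps\cos2\theta\}$ to area $\pi$, so that $\D\lesssim\eps^2$. Rayleigh's expansion for a simple eigenvalue $\lb_k=j^2$ (see \cite{Be}) reads
\[\mu_k=\lb_k\Big(1+\eps^2\Big(1+\frac{jJ_2'(j)}{J_2(j)}\Big)\Big)+o(\eps^2).\]
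Since $J_0(j)=0$, the recurrence relations give $1+jJ_2'(j)/J_2(j)=\lb_k/2-1$.
\end{proof}

By (ii), an estimate $\Gamma_k\le C_\eps k^{1/2+\eps}$ for all $\eps>0$ would imply $\lb_{k+1}-\lb_k\le C_\eps k^\eps$. We know of no such bound for the ball. It is analogous to the classical problem on gaps between sums of two squares.

\begin{proof}[Proof of the lower bound in Theorem \ref{th:riesz}]
For $0<\eps\le\frac12$, let $\Om\in\A$ be the ellipsoid with axes proportional to $(1+\eps)^{-1/2},(1-\eps)^{-1/2},1,\dots,1$. Then $T(\Om)=(1-\eps^2)^{1/n}T(B)$, so $\D\lesssim\eps^2$. Its eigenvalues are $(1-\eps^2)^{-1/n}$ times those of the form
\[\int_B|\nabla u|^2+\eps\int_B\big((\partial_1u)^2-(\partial_2u)^2\big),\qquad u\in H^1_0(B).\]
This factor changes the Riesz mean by $O(\eps^2z^{1+n/2})$.

Consider an eigenspace of $B$ with eigenvalue $\lb$ and degree $\ell$. By \eqref{rellich} with the field $\frac12(-x_1,x_2,0,\dots,0)$, the form restricts to $\lb+\eps\lb Q_\ell$ on it. Here $Q_\ell$ is the compression of multiplication by $q=x_1^2-x_2^2$ to the harmonics of degree $\ell$. The spectrum of $Q_\ell$ lies in $[-1,1]$, and it is symmetric, as one sees by exchanging $x_1$ and $x_2$. For $\ell\ge1$, the Funk-Hecke formula and the three-term recurrence for Gegenbauer polynomials give
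\[\Tr Q_\ell^2=m_\ell\,\frac{n(\beta_\ell+\beta_{\ell+1})-1}{(n-1)|\partial B|}\int_{\partial B}q^2,\qquad\beta_\ell=\frac{\ell(\ell+n-3)}{(2\ell+n-2)(2\ell+n-4)}.\]
For $n\ge3$ we have $\beta_\ell\ge\min\{\frac14,\frac1n\}$. Hence $\Tr|Q_\ell|\ge\Tr Q_\ell^2\gtrsim m_\ell$.

The Riesz mean of the form is at least the sum of the Riesz means of these blocks. Each block satisfies
\[\Tr(z-\lb-\eps\lb Q_\ell)_+\ge m_\ell(z-\lb)_++\Big(\frac{\eps\lb}2\Tr|Q_\ell|-m_\ell|z-\lb|\Big)_+.\]
Let $W\le cz$ and $\eps=C_0W/z$, with $C_0$ large and then $c$ small. Every nonradial block with $|z-\lb|\le W$ gains at least $m_\ell W$.

If $[z-W,z+W]$ contains an eigenvalue, it contains at least two distinct ones, because $z$ is a midpoint. By interlacing, a multiple eigenvalue separates any two simple ones. So at least half of the eigenvalues in this interval, counted with multiplicity, are nonradial. Therefore
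\[\eps^2K(z)\gtrsim F(z)\ge\tfrac12W\,\#\{i:|\lb_i-z|\le W\}-C\eps^2z^{1+n/2}.\]
Dividing by $\eps^2$ and using $K(z)\gtrsim z^{1+n/2}$, we get $K(z)\gtrsim z^2\,\#\{i:|\lb_i-z|\le W\}/W$. For $cz<W\le z$ the same inequality follows directly from $K(z)\gtrsim z^{1+n/2}$. Taking the supremum over $W$ ends the proof.
\end{proof}

\end{document}
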